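\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\def\Ci{C_n^{(3)}}
\def\FF{\mathbb{F}}
\def\Ti{P_n^t}
\def\cP{\mathcal{P}}
\def\cB{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{The Ramsey Number of Fano Plane \\ Versus Tight Path: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $3$-uniform hypergraphs $G$ and $H$, let $R(G,H)$ be the smallest $N$ for which a red $G$ or a blue $H$ appears whenever the triples of an $N$-element set are colored red and blue.

Balogh, Clemen, Skokan and Wagner proved that $R(\Ti,\FF)=2n-1$ for large $n$, where $\Ti$ is the tight path on $n$ vertices and $\FF$ is the Fano plane.

We give a short proof of their theorem. It needs no stability analysis, and its only outside tools are the theorems of Ramsey and Tur\'an.
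\end{abstract}

\section{Introduction}

Few hypergraph Ramsey numbers are known exactly. For $3$-uniform hypergraphs $G$ and $H$, the Ramsey number $R(G,H)$ is the smallest $N$ such that, however the triples of an $N$-element set are colored red and blue, there is a red copy of $G$ or a blue copy of $H$. It is finite by Ramsey's theorem~\cite{Ramsey}.

Exact answers are more accessible when $H$ is fixed and $G$ is large and sparse. A connected (hyper)graph $G$ is called \emph{$H$-good} if
\[
R(G,H)=(\chi(H)-1)(v(G)-1)+\sigma(H),
\]
where $\sigma(H)$ is the minimum size of a class in a proper $\chi(H)$-coloring of $H$. For graphs this notion is due to Burr and Erd\H{o}s~\cite{Burr,BurrErdos}, and Burr~\cite{Burr} showed that long paths are $H$-good for every graph $H$. Conlon (see~\cite{BCSW}) asked which hypergraphs are good for the Fano plane $\FF$, the Steiner triple system on seven points. For other hypergraph Ramsey problems see the survey~\cite{MubayiSuk}.

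The tight path $\Ti$ has vertices $v_1,\ldots,v_n$ and edges $v_iv_{i+1}v_{i+2}$ for $1\le i\le n-2$. Balogh, Clemen, Skokan and Wagner showed that long tight paths are $\FF$-good. The purpose of this note is to give a simpler proof of their result.

\begin{theorem}[Balogh--Clemen--Skokan--Wagner \cite{BCSW}]\label{main}
If $n$ is sufficiently large, then $R(\Ti,\FF)=2n-1$.
\end{theorem}

The lower bound is standard. Take two disjoint sets of size $n-1$, and let a triple be red exactly when it lies inside one of them. There is no red $\Ti$. In a blue $\FF$ with $a$ vertices in the first set, each of the seven edges would contain exactly two pairs meeting both sets. This gives $a(7-a)=14$, which is impossible. In particular, $\FF$ is not $2$-colorable.

The proof of the upper bound in~\cite{BCSW} covers most vertices by red cliques and arranges these along two or three paths. In each case it determines the coloring approximately, by density estimates, and then deals with the exceptional vertices in several rounds. Boyadzhiyska and Lo~\cite{BL} later used chains of cliques to obtain $R(\Ti,H)=(2+o(1))n$ for a large family of hypergraphs $H$ that includes $\FF$, but their theorem does not give the exact value. We know of no other proof of Theorem~\ref{main}.

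We keep several ideas from~\cite{BCSW}: joining red cliques by short paths, distinguishing between two and three paths, the cyclic coloring of Section~2, and inserting a vertex along a three-edge path in its link. Two lemmas replace the approximate analysis. Lemma~\ref{extend} shows that the cyclic coloring is rigid: a new vertex either fits into it exactly or connects two of its parts. Growing a structure one vertex at a time in this way is similar in spirit to the vertex-extendability of Liu, Mubayi and Reiher~\cite{LMR}. Lemma~\ref{absorb} shows that a path made of red cliques can be lengthened by a constant factor, so that leftover vertices can simply be ignored.

Section~2 discusses the cyclic coloring, which explains the shape of the proof but is not needed for it. Section~3 contains the definitions and two tools, and Section~4 proves the upper bound.

\section{Sharpness example}

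A triple has \emph{type} $XYW$ if its vertices can be listed as $x\in X$, $y\in Y$, $w\in W$. Types of pairs are defined in the same way. Indices of the sets $A_0,A_1,A_2$ are always taken modulo~$3$.

The following coloring is from~\cite[Section~2]{BCSW}. Take disjoint sets $A_0,A_1,A_2$ of size $a$. Color the triples of types $A_iA_iA_i$ and $A_iA_iA_{i+1}$ red, and all other triples blue. Let $\Ci$ denote the tight cycle on $n$ vertices, whose edges are the triples of consecutive vertices in a cyclic order.

\begin{lemma}\label{example}
This coloring has no blue $\FF$. It has no red $\Ti$ if $a<\lfloor 2n/3\rfloor$, and no red $\Ci$ if $a<2n/3$.
\end{lemma}

\begin{proof}
Suppose that a blue $\FF$ has $a_i$ vertices in $A_i$ and $t$ edges of type $A_0A_1A_2$. Each $a_i$ is positive, as $\FF$ is not $2$-colorable. Each of its vertices in $A_i$ lies in $a_i-1$ edges of type $A_{i-1}A_iA_i$, and hence in $a_{i-1}-a_i+1$ edges of type $A_0A_1A_2$. So $t=a_i(a_{i-1}-a_i+1)$ for every $i$. The three integers $a_{i-1}-a_i+1$ therefore have the same sign, and they sum to $3$. Thus they all equal $1$ and $a_0=a_1=a_2$, contradicting $a_0+a_1+a_2=7$.

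Two red triples that share a pair have their majorities in the same part. Hence, for a red tight path or cycle, there is an $i$ such that every edge has at least two vertices in $A_i$. This forces $a\ge\lfloor 2n/3\rfloor$ for $\Ti$ and $a\ge 2n/3$ for $\Ci$.
\end{proof}

With $a=\lfloor 2n/3\rfloor-1$ we get a coloring on at least $2n-5$ vertices with no red $\Ti$ and no blue $\FF$. So there is a second, almost extremal, coloring which the proof has to take into account.

The example also shows that Theorem~\ref{main} does not carry over to all tight cycles. For $n\equiv 2\pmod 3$, taking $a=(2n-1)/3$ gives $R(\Ci,\FF)\ge 2n$. Hence the equality $R(\Ci,\FF)=2n-1$, stated without proof as Theorem~2 in the arXiv version of~\cite{BCSW}, fails for these~$n$.

\section{Preparations}

We use Ramsey's theorem~\cite{Ramsey} in the following form: for all $k$ and $r$, every $r$-coloring of the triples of a large enough set has a $k$-element subset whose triples all have the same color. We use Tur\'an's theorem in the form that a graph with $t$ vertices and average degree $d$ has an independent set of size at least $t/(d+1)$.

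Throughout this section the triples of a set $V$ are colored red and blue, with no blue $\FF$. A \emph{red clique} is a set all of whose triples are red. A \emph{red path} is a sequence of distinct vertices in which any three consecutive ones form a red triple. We write the edges of the Fano plane as
\begin{equation}\label{fano}
vx_1x_2,\quad vy_1y_2,\quad vz_1z_2,\qquad x_1y_1z_1,\quad x_1y_2z_2,\quad x_2y_1z_2,\quad x_2y_2z_1.
\end{equation}
Taking $e=vx_1x_2$ gives the following well-known fact, which also underlies~\cite{BCSW,dCF}.
\begin{itemize}
\item[(F)] If $e$ is a blue triple and $Q$ is a set of four vertices outside $e$, then some triple with one vertex in $e$ and two in $Q$ is red.
\end{itemize}

\begin{definition}
A partition $(A_0,A_1,A_2)$ of a set $U\subseteq V$ is \emph{cyclic} if all triples of types $A_iA_iA_i$ and $A_iA_iA_{i+1}$ are red. Given such a partition, the pairs of types $A_iA_i$ and $A_iA_{i+1}$ receive the \emph{label} $i$, so that every pair in $U$ has exactly one label.

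A \emph{switch} is a red path on three or five vertices whose first pair and last pair lie in $U$ and have different labels.
\end{definition}

A switch connects two parts, in the following sense.
\begin{itemize}
\item[(S)] Let $S$ be a switch whose first and last pairs have labels $i$ and $j$. Putting any distinct vertices of $A_i\setminus S$ before $S$, and any distinct vertices of $A_j\setminus S$ after $S$, gives a red path.
\end{itemize}
Indeed, each new consecutive triple has type $A_hA_hA_h$ or $A_hA_hA_{h+1}$ with $h\in\{i,j\}$.

The first tool finds a small cyclic partition, and the second one enlarges it.

\begin{lemma}\label{seed}
There is an absolute constant $m$ such that, for any disjoint red cliques $X_0,X_1,X_2$ of size at least $m$, one of the following holds.
\begin{itemize}
\item[(i)] Some red path consists of two vertices of one of the cliques followed by two vertices of another.
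\item[(ii)] After renumbering the cliques, there are $7$-element sets $Y_i\subseteq X_i$ such that $(Y_0,Y_1,Y_2)$ is cyclic.
\end{itemize}
\end{lemma}

\begin{proof}
Choose distinct $x^i_1,\ldots,x^i_m\in X_i$. To each triple of indices $p<q<r$ assign the list of the colors of the $27$ triples $x^i_px^j_qx^k_r$. If $m$ is large, Ramsey's theorem gives $21$ indices on which this list is constant. Use the first seven of them to select $Y_0\subseteq X_0$, the next seven for $Y_1\subseteq X_1$, and the last seven for $Y_2\subseteq X_2$. Then, for $i\ne j$, all triples of type $Y_iY_iY_j$ have the same color. Draw an arc $i\to j$ if this color is red.

If $i\to j$ and $j\to i$ for some $i,j$, then (i) holds, so assume that this never happens. Then the union of any two of the sets $Y_j$ contains a blue triple. Applying (F) to this triple and four vertices of the third set $Y_i$ shows that some arc leaves $i$. A digraph on three vertices with no opposite arcs, in which an arc leaves every vertex, is a directed triangle. This gives~(ii).
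\end{proof}

\begin{lemma}\label{extend}
Let $(A_0,A_1,A_2)$ be a cyclic partition of $U$ with parts of size at least $7$, and let $v\notin U$. If $U\cup\{v\}$ contains no switch, then $v$ can be added to one of the parts so that the partition remains cyclic.
\end{lemma}

\begin{proof}
Write $A,B,C$ for $A_0,A_1,A_2$. All triples of types $ABB$, $BCC$, $CAA$ and $ABC$ are blue, since a red one, listed in this order, would be a switch. Give each pair $xy$ in $U$ the color of the triple $vxy$. Suppose that $x_1x_2$, $y_1y_2$, $z_1z_2$ are disjoint pairs whose vertices lie, in order, in the sets given by one row of this table.
\[
\begin{array}{c|ccc|cccc}
 & x_1x_2 & y_1y_2 & z_1z_2 & x_1y_1z_1 & x_1y_2z_2 & x_2y_1z_2 & x_2y_2z_1\\ \hline
1 & AB & BC & CA & ABC & ACA & BBA & BCC\\
2 & AA & BB & BB & ABB & ABB & ABB & ABB\\
3 & CC & BB & CA & CBC & CBA & CBA & CBC
\end{array}
\]
The four triples on the right are blue, so by~\eqref{fano} the three pairs cannot all be blue.

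Take a maximal family of disjoint blue pairs of types $AB$, $BC$, $CA$ with at most one pair of each type. By row~1 some type is missing, and by cyclic symmetry we may assume that it is $AB$. Let $A'\subseteq A$ and $B'\subseteq B$ consist of the vertices not covered by the family. Then $|A\setminus A'|\le1$ and $|B\setminus B'|\le 1$, and by maximality every pair of type $A'B'$ is red.

Let $zw$ be any red pair with $z\in A'\cup B'$. Choose $x,y\notin\{z,w\}$ with $x$ in the same one of $A',B'$ as $z$, and $y$ in the other. The pairs $xy$, $yz$, $zw$ are red, so $xyvzw$ is a red path. It is not a switch, so $zw$ has the same label as $xy$, namely~$0$. It follows that all pairs of types $BB$, $B'C$ and $CA'$ are blue.

Using these pairs, a blue pair of type $AB$, $AA$ or $CC$ could be completed to three disjoint blue pairs as in row~1, 2 or~3, respectively. So all pairs of types $AB$, $AA$ and $CC$ are red. This says exactly that $(A\cup\{v\},B,C)$ is cyclic.
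\end{proof}

\section{Proof of Theorem~\ref{main}}

\subsection{Set up of the proof}

Let $n$ be large and $|V|=2n-1$. Suppose that the triples of $V$ are colored with no blue $\FF$ and no red path on $n$ or more vertices.

\begin{definition}
A \emph{$k$-block} of a red path is a set of $k\ge 4$ consecutive vertices that form a red clique. Its \emph{inner} vertices are all but the first two and the last two.
\end{definition}

Permuting or deleting inner vertices of a block leaves a red path, because every new consecutive triple lies inside the block.

Fix a multiple $s$ of $26$ with $s\ge\max\{m+4,1000\}$, where $m$ is given by Lemma~\ref{seed}. Choose a family $\cP$ of vertex-disjoint red paths, together with a family $\cB$ of disjoint $s$-blocks of these paths, so as to maximize
\[
|\cB|-10|\cP|.
\]
By maximality every path in $\cP$ contains a block from $\cB$. After shortening the paths, we may assume that each of them ends with such a block.

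As there is no blue $\FF$, repeated use of Ramsey's theorem covers all but $O(1)$ vertices by disjoint red cliques of size $10^4s$. Each of these is a red path with $10^4$ disjoint $s$-blocks. Comparing our choice with this one gives
\begin{equation}\label{cover}
s|\cB|\ \ge\ s\,(10^4-10)\,\frac{2n-O(1)}{10^4s}\ \ge\ 1.99n.
\end{equation}
Let $Z$ be the set of vertices in $V$ that are not inner vertices of any block in $\cB$. Then
\begin{equation}\label{small}
|Z|\ \le\ 2n-(1-4/s)\cdot 1.99n\ \le\ 0.02n.
\end{equation}
We obtain a contradiction first when $|\cP|\le 2$ and then when $|\cP|\ge3$.

\subsection{The two paths case}

\begin{lemma}\label{absorb}
If a red path on $\ell$ vertices has $k$ disjoint $26$-blocks, then $\ell+k<n$. In particular $k<n/27$, and every red clique has at most $0.97n$ vertices.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is our assumption on the coloring, so let $k\ge1$. At least $n$ vertices lie outside the path. They do not form a red clique, so they contain a blue triple $e$. Let $T$ be the set of the $22$ inner vertices of one of the blocks. For $u\in e$, let $G_u$ be the graph on $T$ in which $xy$ is an edge if $uxy$ is red.

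Suppose that no $G_u$ contains a path with three edges. Then every component of $G_u$ is a star or a triangle, so $G_u$ has at most $22$ edges. The union of the three graphs has average degree at most $6$, so it has an independent set of size $\lceil 22/7\rceil=4$. This contradicts~(F).

Hence some $G_u$ contains a path $wxyz$. Permute $T$ so that $w,x,y,z$ are consecutive, and insert $u$ between $x$ and $y$. We get a red path on $\ell+1$ vertices with $k-1$ disjoint $26$-blocks, and $\ell+k<n$ follows by induction.

Since $\ell\ge 26k$, we have $k<n/27$. A red clique of size $q$ is a red path with $\lfloor q/26\rfloor$ disjoint $26$-blocks, so $q<26n/27+26\le 0.97n$.
\end{proof}

Suppose that $|\cP|\le 2$. Splitting every block in $\cB$ into $26$-blocks and applying Lemma~\ref{absorb} to each path gives $s|\cB|<2\cdot 26n/27<1.93n$. This contradicts~\eqref{cover}.

\subsection{The three paths case}

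Now suppose that $|\cP|\ge 3$. Take three paths $P_0,P_1,P_2\in\cP$, and let $X_i$ be the set of inner vertices of the block with which $P_i$ ends. The sets $X_i$ are disjoint red cliques of size at least $m$, and they avoid $Z$.

\begin{lemma}\label{connect}
There is a red path in $V\setminus Z$ on at most nine vertices whose first two vertices lie in one of $X_0,X_1,X_2$ and whose last two vertices lie in another.
\end{lemma}

\begin{proof}
We may assume that Lemma~\ref{seed}(ii) holds, since otherwise we are done. Starting from $(Y_0,Y_1,Y_2)$, add the remaining vertices of $V$ one at a time, keeping the partition cyclic and leaving the vertices of $Z$ until last. Stop when all vertices have been added or when the next vertex $v$ cannot be added. Let $(A_0,A_1,A_2)$ be the resulting partition, with $Y_i\subseteq A_i$, and let $U$ be the union of its parts.

Suppose first that $U=V$. By cyclic symmetry, let $A_0$ be a largest part. List the vertices of $A_0$, and put a new vertex of $A_1$ before the first, third, fifth, \ldots\ of them, for as long as such vertices remain. Any three consecutive terms include at most one vertex of $A_1$, so this is a red path. Its number of vertices is at least
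\[
\min\Big\{|A_0|+|A_1|,\ \tfrac32|A_0|\Big\}\ \ge\ \frac{|V|}{2}\ >\ n-1,
\]
a contradiction.

So the process stops at a vertex $v$. By Lemma~\ref{extend} there is a switch $S$ in $U\cup\{v\}$. Let $i\neq j$ be the labels of its first and last pairs.

Suppose that $v\in Z$, so that $U\supseteq V\setminus Z$. By (S), some red path contains all of $A_i\cup A_j$. The third part is a red clique, so by~\eqref{small} and Lemma~\ref{absorb} this path has at least $2n-1-0.02n-0.97n\ge n$ vertices, again a contradiction.

Therefore $v\notin Z$, and so $U\cup\{v\}$ avoids $Z$. Put two vertices of $Y_i\setminus S$ before $S$ and two vertices of $Y_j\setminus S$ after it. By (S), this gives the required path.
\end{proof}

Let $Q$ be the path from Lemma~\ref{connect}, running, say, from $X_0$ to $X_1$. All its vertices are inner vertices of blocks in $\cB$. So we may delete them from the paths in $\cP$, and these remain red paths with the same final pairs. The last two vertices of $P_0$ and the first two of $Q$ lie in a common red clique, and so do the last two vertices of $P_1$ and the last two of $Q$. Hence what is left of $P_0$, followed by $Q$, followed by what is left of $P_1$ in reverse order, is a single red path.

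We now have $|\cP|-1$ vertex-disjoint red paths. Every block in $\cB$ that avoids $Q$ is still a block of one of them, so at most nine blocks have been lost. Thus $|\cB|-10|\cP|$ has increased, contrary to our choice. This completes the proof of Theorem~\ref{main}. \qed

\end{document}
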